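\documentclass[reqno]{amsart}
\usepackage{enumerate,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\ndeg}{\overline{\deg}}

\begin{document}
\title[A short proof of the threshold for loose Hamilton cycles]{A short proof of the
exact vertex degree threshold for loose Hamilton cycles in 3-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Zhao determined the least minimum vertex degree that forces a loose Hamilton
cycle in a 3-uniform hypergraph of large even order. We give a short proof of their
theorem. It needs no regularity lemma, tiling lemma or reservoir, and the only result
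it quotes is the bounded differences inequality.
\end{abstract}

\maketitle

\section{Introduction}
Dirac's theorem \cite{Dirac} gives the least minimum degree that forces a Hamilton
cycle in a graph. Few of its hypergraph analogues are known exactly, and their proofs
tend to be long. This paper gives an elementary proof of one of them.

A \emph{$k$-graph} is a hypergraph in which every edge has $k$ vertices. In a 3-graph
$\cH$, a \emph{loose path} is a sequence $v_1v_2\cdots v_{2j+1}$ of distinct vertices
such that $v_{2i-1}v_{2i}v_{2i+1}$ is an edge for $1\le i\le j$. Its \emph{ends} are
$v_1$ and $v_{2j+1}$, and we allow $j=0$. A \emph{loose cycle} is defined in the same
way, except that $j\ge3$ and $v_{2j+1}=v_1$; thus it has an even number of vertices. In
a \emph{tight} path or cycle, any three consecutive vertices form an edge. A cycle
through all vertices is a \emph{Hamilton cycle}. The \emph{minimum vertex degree}
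$\delta_1(\cH)$ is the least number of edges through a vertex, and the \emph{minimum
codegree} is the least number of edges through a pair.

\subsection{Hamilton cycles in 3-graphs}
The codegree threshold for tight Hamilton cycles in 3-graphs is due to R\"odl,
Ruci\'nski and Szemer\'edi \cite{RRS06,RRS11}. For loose cycles it was found
asymptotically by K\"uhn and Osthus \cite{KO} and exactly by Czygrinow and Molla
\cite{CzMo}. The vertex degree threshold is $(\frac59+o(1))\binom n2$ for tight cycles,
by Reiher, R\"odl, Ruci\'nski, Schacht and Szemer\'edi \cite{RRRSS}, and
$(\frac7{16}+o(1))\binom n2$ for loose cycles, by Bu\ss, H\`an and Schacht \cite{BHS}.
Han and Zhao \cite{HZ} made the last result exact. Theirs is the theorem that we reprove.

\begin{theorem}[Main Result, \cite{HZ}]\label{thm:main}
Let $n$ be a sufficiently large even integer. Put $c=2$ if $4\mid n$ and $c=1$
otherwise. Then every 3-graph $\cH$ on $n$ vertices with
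\begin{equation}\label{eq:deg}
\delta_1(\cH)\ge\binom{n-1}2-\binom{\lfloor 3n/4\rfloor}2+c
\end{equation}
has a loose Hamilton cycle.
\end{theorem}

Bastos, Mota, Schacht, Schnitzer and Schulenburg \cite{BMSSS} extended this to
$(k-2)$-degrees in $k$-graphs. The general framework of Lang and Sanhueza-Matamala
\cite{LS} avoids regularity and absorption, and recovers the asymptotic bound of
\cite{BHS}. Liu \cite{Liu} proved an exact spectral analogue, whose hypothesis is not
implied by \eqref{eq:deg}. We know of no earlier proof of Theorem~\ref{thm:main} that is
simpler than the original one.

The following example from \cite{HZ} shows that \eqref{eq:deg} cannot be lowered. Take
all triples that meet a set $A$ of $\lceil n/4\rceil-1$ vertices and, if $4\mid n$, all
triples through a fixed pair outside $A$. This 3-graph misses \eqref{eq:deg} by one, and
its loose cycles have at most $2|A|+c-1<n/2$ edges.

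We divide the proof into the same two cases as \cite{HZ}.

\begin{definition}
An $n$-vertex 3-graph is \emph{$\beta$-extremal} if some $\lfloor 3n/4\rfloor$ of its
vertices span at most $\beta n^3$ edges.
\end{definition}

\begin{theorem}[Extremal Case]\label{thm:E}
For sufficiently large even $n$, every $10^{-9}$-extremal 3-graph on $n$ vertices that
satisfies \eqref{eq:deg} has a loose Hamilton cycle.
\end{theorem}

\begin{theorem}[Nonextremal Case]\label{thm:NE}
Let $0<\beta\le10^{-9}$ and $\gamma=\beta/4000$, and let $n$ be even and sufficiently
large. If a 3-graph $\cH$ on $n$ vertices is not $\beta$-extremal and
$\delta_1(\cH)\ge(\frac7{16}-\gamma)\binom n2$, then $\cH$ has a loose Hamilton cycle.
\end{theorem}

The right side of \eqref{eq:deg} is $(\frac7{16}+o(1))\binom n2$, so these two theorems,
with $\beta=10^{-9}$, give Theorem~\ref{thm:main}.

We now describe what is simplified. In \cite{HZ}, most of the work for
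Theorem~\ref{thm:NE} goes into covering almost all vertices by few loose paths. This is
done with the weak regularity lemma and a tiling lemma proved by a long case analysis.
Instead, we cut the vertex set into small random blocks and pass through them once. Let
$U$ be the set of vertices left uncovered so far, and let $W$ be the next block. If $U$
is much larger than $W$, then for some $u\in U$, every edge of the link graph of $u$ on
$W$ extends to many edges of $\cH$ with third vertex in $U$. This graph has density at
least about $\frac7{16}$, so a few of its paths cover about half of $W$. Inserting
vertices of $U$ turns them into loose paths. Thus about $|W|/2$ vertices leave $U$ while
about $|W|/2$ enter it, and nonextremality makes up for the error terms. Hence $U$ stays
small throughout, and at the end it is absorbed by the method of \cite{RRS06}.

For Theorem~\ref{thm:E}, the proof in \cite{HZ} builds one path through all exceptional
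vertices. It completes the cycle with a theorem on random perfect matchings in
super-regular pairs \cite{KO2} and the Moon--Moser theorem. We leave the exceptional
vertices in separate short paths, balance the parts with one identity, and complete the
cycle with one switching.

Several ingredients are borrowed, although we prove all of them. The connectors and
absorbers, the way of counting them, and Fact~\ref{fact:path} are taken from \cite{BHS}.
Inserting uncovered vertices into a long path of their common link graph is an idea used
for tight cycles in \cite[Section 7]{RRRSS}. Random partitions into small blocks are a
familiar tool; see for example \cite{FK}. Lemma~\ref{lem:G} is a stability statement of
Erd\H os--Gallai type (compare \cite{EG,FKV}), and its proof uses the classical argument
on successors from \cite{CE}. Claims~\ref{clm:size} and~\ref{clm:Z}, and the paths through
exceptional vertices, are adapted from \cite{HZ}. The switching is modelled on the one
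of Daykin and H\"aggkvist \cite{DH} for perfect matchings.

Section~2 treats the nonextremal case and Section~3 the extremal case. Section~4
contains some remarks.

\subsection{Notation}
Throughout, $\cH$ has vertex set $V$, the number $n=|V|$ is even and sufficiently large,
and $b=\lfloor3n/4\rfloor$. For distinct $u,v\in V$, let $N(uv)$ be the set of vertices
that form an edge with $uv$, and let $\deg(uv)=|N(uv)|$. The \emph{link graph} $L_u$ is
the graph on $V$ whose edges are the pairs that form an edge with $u$. A \emph{non-edge}
is a triple that is not an edge of $\cH$. We write $\deg(v,S)$ and $\ndeg(v,S)$ for the
numbers of edges and non-edges that consist of $v$ and two vertices of
$S\setminus\{v\}$. The number of edges of a $k$-graph $F$ inside $S$ is $e_F(S)$, and
$e(S)=e_{\cH}(S)$. Disjoint always means vertex disjoint.

The \emph{bounded differences inequality} \cite{McD} states the following. If $f$ is a
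function of $N$ independent random variables, and changing one variable changes $f$ by
at most $a$, then $\Pr(|f-\mathbb Ef|\ge\lambda)\le2\exp(-2\lambda^2/(Na^2))$ for all
$\lambda>0$.

\section{Proof of Theorem \ref{thm:NE}}
In this section $\beta$, $\gamma$ and $\cH$ are as in Theorem~\ref{thm:NE}, and
\[
\eps=4\gamma=\beta/1000,\qquad K=\lceil1/\eps\rceil,\qquad m=\lfloor n^{1/9}\rfloor.
\]

\subsection{Auxiliary lemmas and proof of Theorem~\ref{thm:NE}}
A \emph{connector} for two distinct vertices $x,y$ is a triple that can be ordered as
$v_1v_2v_3$ so that $xv_1v_2v_3y$ is a loose path. Let $\cC_{xy}$ be the 3-graph of all
connectors for $x,y$.

\begin{lemma}[Connecting Lemma]\label{lem:C}
Every $\cC_{xy}$ has at least $2\cdot10^{-8}n^3$ edges.
\end{lemma}

\begin{lemma}[Absorbing Lemma]\label{lem:A}
There is a loose path $P_0$ with $3\le|V(P_0)|\le10m^4$ and the following property. If
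some loose cycle has $P_0$ as a segment and misses at most $2m^3$ vertices, then $\cH$
has a loose Hamilton cycle.
\end{lemma}

For $u\in V$, let $B_u$ consist of $b$ vertices $v\ne u$ with the smallest values of
$\deg(uv)$. Let $\cF$ be the family of all the sets $N(uv)$ and $B_u$ (regarded as
1-graphs), the graphs $L_u$, and the 3-graphs $\cH[B_u]$ and $\cC_{uv}$. We call
$W\subseteq V$ \emph{typical} if
\[
\left|\frac{e_F(W)}{|W|^k}-\frac{|E(F)|}{n^k}\right|\le\gamma
\quad\text{for every $k\le 3$ and every $k$-graph $F\in\cF$.}
\]

\begin{lemma}[Partition Lemma]\label{lem:P}
There is a partition $W_0,W_1,\dots,W_r$ of $V\setminus V(P_0)$ with
$|W_0|<m=|W_1|=\dots=|W_r|$ such that, for $i\ge1$, every subset of $W_i$ of size at
least $m-3K$ is typical.
\end{lemma}

These three lemmas are routine. The next one is the heart of the proof.

\begin{lemma}[Exchange Lemma]\label{lem:X}
Let $W$ be typical with $m/2\le|W|\le m$, and let $U\subseteq V\setminus W$ have at
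least $m^3$ vertices. Then $\cH[U\cup W]$ contains at most $K$ disjoint loose paths that
together have at least $(1+\eps)|W|$ vertices.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:NE}]
Take $P_0$ and $W_0,\dots,W_r$ from Lemmas~\ref{lem:A} and~\ref{lem:P}. By
Lemma~\ref{lem:C} and typicality, each $W_i$ with $i\ge1$ contains at least $10^{-8}m^3$
connectors for any two vertices. So for any $K+1$ pairs we can greedily choose disjoint
connectors in $W_i$.

Let $V_i=V(P_0)\cup W_0\cup\dots\cup W_i$. We show by induction that for $0\le i<r$
there are at most $K+1$ disjoint loose paths in $V_i$, one having $P_0$ as a segment,
such that the set $U_i$ of uncovered vertices of $V_i$ has size at most $m^3+m$. For
$i=0$ take $P_0$ alone.

For $i\ge1$, first join the existing paths into one, using at most $K$ connectors in
$W_i$. The unused part $W$ of $W_i$ is typical. If $|U_{i-1}|<m^3$, there is nothing more
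to do. Otherwise add the paths that Lemma~\ref{lem:X} finds in $U_{i-1}\cup W$. They
cover at least $(1+\eps)(m-3K)\ge m$ vertices, so $|U_i|\le|U_{i-1}|$. This completes the
induction.

Finally, join the paths in $V_{r-1}$ into a loose cycle, using connectors in $W_r$. This
cycle misses at most $m^3+2m\le2m^3$ vertices, so Lemma~\ref{lem:A} applies.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:C}--\ref{lem:P}}

\begin{proof}[Proof of Lemma~\ref{lem:C}]
For $x\in V$ let $S_x=\{v\ne x:\deg(xv)\ge n/100\}$. We have $2|E(L_x)|\ge0.43n^2$, and
at most $n^2/100$ edges of $L_x$ are not inside $S_x$. Hence
\begin{equation}\label{eq:S}
2e_{L_x}(S_x)\ge0.41n^2,\qquad\text{and so}\qquad|S_x|\ge0.64n.
\end{equation}
Given $x,y$, choose $v_2\in S_x\cap S_y$, then $v_1\in N(xv_2)$ and $v_3\in N(yv_2)$.
Each step offers at least $n/200$ new vertices, so there are at least $(n/200)^3/6$
connectors.
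\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:A}]
A loose path $v_1\cdots v_7$ is an \emph{absorber} for $(x,y)$ if
\begin{equation}\label{eq:abs}
v_1\,v_3\,v_2\,x\,v_4\,y\,v_6\,v_5\,v_7
\end{equation}
is also a loose path. We first show that any two distinct vertices $x,y$ have at least
$(n/200)^7$ absorbers. Reversing an absorber exchanges the roles of $x$ and $y$, so we
may assume that $s:=|S_x\setminus S_y|\le|S_y\setminus S_x|$. Then $|S_x|\le n-s$ and
$|S_x\cap S_y|\le n-2s$. Let $T=\{v\in S_x\cap S_y:\deg(xv)\ge3n/8\}$. Summing the
degrees in $L_x[S_x]$ gives
\[
0.41n^2\le s(n-s)+\tfrac38n(n-2s)+|T|n\le\tfrac{25}{64}n^2+|T|n,
\]
so $|T|\ge n/100$. Now choose, in this order,
\begin{gather*}
v_4\in T,\quad v_6\in N(yv_4),\quad v_5\in S_{v_4}\cap S_{v_6},\quad v_7\in N(v_5v_6),\\
v_3\in N(v_4v_5),\quad v_2\in N(xv_4)\cap S_{v_3},\quad v_1\in N(v_2v_3).
\end{gather*}
By \eqref{eq:S} and the definitions, each of these sets has size at least $n/100$; for
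$v_2$ we use $\frac38+0.64>1.01$. So each step offers at least $n/200$ vertices other
than $x$, $y$ and those already chosen, and every outcome is an absorber.

Pick $m^4$ tuples from $V^7$ uniformly and independently. Since $m^8=o(n)$, all their
entries are distinct with probability $1-o(1)$. By the bounded differences inequality
and a union bound, with probability $1-o(1)$ they include at least $m^3$ absorbers for
every pair. Fix an outcome with both properties and discard the tuples that are not
loose paths. Join the others greedily by connectors into a path $P_0$.
Lemma~\ref{lem:C} allows this because at most $10m^4=o(n)$ vertices are ever used.

Suppose that a loose cycle has $P_0$ as a segment and misses at most $2m^3$ vertices. It
misses an even number of them, as $n$ is even. Split them into pairs, assign a different
absorber on $P_0$ to each pair, and replace that absorber by \eqref{eq:abs}, which has
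the same ends.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:P}]
Take a uniformly random partition with the stated sizes, and fix a $k$-graph $F\in\cF$.
Let $w_1,\dots,w_m$ be independent uniform vertices of $V$. Let $f$ be $m^{-k}$ times the
number of $k$-sets $I\subseteq\{1,\dots,m\}$ for which $\{w_j:j\in I\}\in E(F)$. Then
$\mathbb Ef=|E(F)|/n^k+O(1/m)$, and changing one $w_j$ changes $f$ by at most $1/m$.
Thus $f$ differs from $|E(F)|/n^k$ by more than $\gamma/2$ with probability at most
$2e^{-\gamma^2m/8}$.

With probability at least $1/2$ the $w_j$ are distinct and avoid $P_0$. Conditioned on
this, $f$ has the distribution of $e_F(W_i)/m^k$, for any $i\ge1$. There are $O(n^3)$
choices of $F$ and $i$, so in some partition every $e_F(W_i)/m^k$ is within $\gamma/2$ of
$|E(F)|/n^k$. Deleting at most $3K$ vertices from $W=W_i$ changes $e_F(W)/|W|^k$ by
$o(1)$.
\end{proof}

\subsection{Proof of the Exchange Lemma (Lemma \ref{lem:X})}
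The constant $\frac7{16}$ enters through the following lemma about graphs.

\begin{lemma}\label{lem:G}
Let $G$ be a graph on $w\ge4/\eps$ vertices with $2|E(G)|\ge(\frac7{16}-\eps)w^2$. Then
\begin{enumerate}[{\rm(a)}]
\item some $K$ or fewer disjoint paths cover at least $(\frac12+\eps)w$ vertices, or
\item at least $(\frac14-200\eps)w$ vertices have degree at least $0.9w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_1\cdots v_p$ be a longest sequence of distinct vertices in which at most $K-1$
consecutive pairs are nonadjacent. Cutting it at these pairs gives at most $K$ paths, so
we may assume that $p<(\frac12+\eps)w$. Let $R$ be the set of the other vertices.

No vertex of $R$ can be appended, so there are exactly $K$ paths and $v_p$ has no
neighbor in $R$. A path in $G[R]$ has at most $p/K\le\eps p$ vertices, since otherwise it
could replace the shortest of the $K$ paths. Hence every nonempty subgraph of $G[R]$ has
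a vertex of degree below $\eps p$, namely an end of a longest path. Therefore
$e_G(R)\le\eps p(w-p)\le\eps w^2/4$.

Choose $x\in R$ with the largest number $d$ of neighbors in the sequence. Let $N$ be the
set of these neighbors, and let $N^+=\{v_{i+1}:v_i\in N\}$. Then $N\cap N^+=\emptyset$,
as otherwise $x$ could be inserted. Let $v_i,v_j\in N$ with $i<j$. If $v_{i+1}$ and
$v_{j+1}$ were adjacent, or had a common neighbor $y\in R$ (necessarily $y\neq x$), then
\[
v_1\cdots v_i\;x\;v_jv_{j-1}\cdots v_{i+1}\;(y)\;v_{j+1}\cdots v_p
\]
would be a longer sequence of the same kind. So $N^+$ is independent, and each vertex of
$R$ has at most one neighbor in $N^+$. Counting edges inside the sequence, between it
and $R$, and inside $R$, we obtain
\begin{align*}
2|E(G)|&\le p^2-d^2+2d(w-p)+\tfrac12\eps w^2=(p-d)^2+2d(w-d)+\tfrac12\eps w^2\\
&\le\tfrac14w^2+d(w-d)+2\eps w^2,
\end{align*}
where the last step uses $0\le p-d\le\frac w2-d+\eps w$. Thus
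$d(w-d)\ge(\frac3{16}-3\eps)w^2$, which forces $d\ge(\frac14-6\eps)w$.

The set $I=R\cup N^+$ therefore has at least $(\frac34-7\eps)w$ vertices, and
$2e_G(I)\le\eps w^2/2+2w\le\eps w^2$. The sum of $w-\deg_G(v)$ over all vertices $v$ is at
most $(\frac9{16}+\eps)w^2$, and the vertices of $I$ contribute at least
$|I|^2-2e_G(I)\ge(\frac9{16}-12\eps)w^2$. So the vertices of $N$ contribute at most
$13\eps w^2$, and at most $130\eps w$ of them have degree below $0.9w$. Since $|N|=d$,
this gives (b).
\end{proof}

\begin{fact}\label{fact:path}
A 3-graph with $w$ vertices and at least $\beta w^3/2$ edges contains a loose path $Q$
with $\beta w\le|V(Q)|\le\beta w+2$.
\end{fact}

\begin{proof}
While some pair lies in at least one and at most $\beta w$ edges, delete these edges.
Fewer than $\beta w^3/2$ edges are deleted, so some remain. A longest tight path in what
remains contains every vertex that forms an edge with its last pair, and so has more
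than $\beta w+2$ vertices. Each initial segment of odd order is a loose path.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:X}]
Let $w=|W|$, and call a pair $yz$ in $W$ \emph{poor} if $|N(yz)\cap U|<w$. Fewer than
$w^3\le|U|$ vertices of $U$ form an edge with a poor pair. So there is $u\in U$ such that
no edge of $G=L_u[W]$ is poor. Any family of disjoint paths in $G$ has fewer than $w$
edges, and we can greedily insert a different vertex of $U$ into each of these edges.
This \emph{lifts} the family to disjoint loose paths, a path on $p$ vertices becoming a
loose path on $2p-1$ vertices.

Since $W$ is typical, $2|E(G)|\ge(\frac7{16}-4\gamma)w^2$, so Lemma~\ref{lem:G} applies.
In case (a), lifting gives at most $K$ loose paths with at least
$(1+2\eps)w-K\ge(1+\eps)w$ vertices.

In case (b), we claim that there is a set $A\subseteq W\setminus B_u$ of
$\lceil(\frac14-200\eps)w\rceil$ vertices, each of degree at least $0.8w$ in $G$. This is
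clear unless some $v\in W\cap B_u$ has $\deg_G(v)\ge0.9w$. In that event typicality gives
$\deg(uv)\ge(0.9-\gamma)n$. Every $v'\in W\setminus B_u$ has $\deg(uv')\ge\deg(uv)$, and
hence $\deg_G(v')\ge(0.9-2\gamma)w$. As $|W\setminus B_u|\ge(\frac14-\gamma)w$, the claim
follows.

Because $\cH$ is not $\beta$-extremal, $e(B_u)>\beta n^3$, and so
$e(W\cap B_u)\ge(\beta-\gamma)w^3$. Apply Fact~\ref{fact:path} to the 3-graph on $W$
formed by these edges, obtaining a loose path $Q$ in $W\cap B_u$. Any two vertices of $A$
have at least $0.6w>2|A|+|V(Q)|$ common neighbors in $G$. So we can greedily join the
vertices of $A$, through distinct common neighbors outside $A\cup V(Q)$, into a path of
$G$ on $2|A|-1$ vertices. Its lift and $Q$ are disjoint loose paths, and together they
have at least
\[
4|A|-3+\beta w\ge(1-800\eps+1000\eps)w-3\ge(1+\eps)w
\]
vertices.
\end{proof}

\section{The Extremal Theorem}
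We now prove Theorem~\ref{thm:E}. Let $\rho=10^{-3}$, fix a set $B$ with $|B|=b$ and
$e(B)\le\rho^3n^3$, and let $A=V\setminus B$. Condition \eqref{eq:deg} says that
\begin{equation}\label{eq:non}
\text{every vertex lies in at most $\tbinom b2-c$ non-edges.}
\end{equation}
We will find sets $X$ and $Z$, close to $A$ and $B$, such that almost all triples of
\emph{type $XZZ$} (one vertex in $X$ and two in $Z$) are edges. We then cover
$V\setminus Z$ by short paths with ends in $X$, leaving exactly three vertices of $Z$ for
each path. These remaining vertices will join the paths into a cycle.

\subsection{Classifying vertices}
Define
\[
X=\{v\in A:\ndeg(v,B)\le\rho n^2\},\qquad Z=\{v\in V:\deg(v,B)\le\rho n^2\}.
\]
These sets are disjoint because $\binom b2>2\rho n^2$. Let $Y=V\setminus(X\cup Z)$.

\begin{claim}\label{clm:size}
\begin{enumerate}[{\rm(i)}]
\item Each of $Y$ and $B\triangle Z$ has at most $5\rho^2n$ vertices.
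\item $\deg(v,Z)\le2\rho n^2$ for $v\in Z$, and $\deg(v,Z)\ge\rho n^2/2$ for $v\notin Z$.
\item Each vertex of $X\cup Z$ lies in at most $2\rho n^2$ non-edges of type $XZZ$, and in
at least $\rho n^2/2$ edges of that type.
\end{enumerate}
\end{claim}

\begin{proof}
For every $v\in V$ we have $\ndeg(v,B)\ge\binom{b-1}2-\deg(v,B)$. By \eqref{eq:non},
\begin{equation}\label{eq:cross}
\text{at most $\deg(v,B)+n$ non-edges $vyz$ have $\{y,z\}\not\subseteq B$.}
\end{equation}
Summing over $v\in B$ gives $2\sum_{a\in A}\ndeg(a,B)\le3e(B)+n^2\le4\rho^3n^3$, so
$|A\setminus X|\le2\rho^2n$. Also $|B\setminus Z|\le3e(B)/(\rho n^2)\le3\rho^2n$. Both $Y$
and $B\triangle Z$ lie in $(A\setminus X)\cup(B\setminus Z)$, which proves (i).

Consequently, replacing $B$ by $Z$ changes $\deg(v,B)$ and $\ndeg(v,B)$ by at most
$5\rho^2n^2\le\rho n^2/2$. This gives (ii), and the first bound of (iii) for vertices of
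$X$. For vertices of $Z$ that bound follows from \eqref{eq:cross}, since $X\subseteq A$.
The second bound follows from the first, because each vertex of $X\cup Z$ lies in more
than $n^2/10$ triples of type $XZZ$.
\end{proof}

\subsection{Building short paths}
A loose Hamilton cycle has $n/2$ edges, and at most $2(n-|Z|)$ of them meet
$V\setminus Z$. The difference is the integer
\[
t=2|Z|-3n/2,
\]
and $|t|\le11\rho^2n$ by Claim~\ref{clm:size}(i).

\begin{claim}\label{clm:Z}
If $t>0$, then $\cH[Z]$ contains disjoint loose paths, each with one or two edges, that
have exactly $t$ edges in total.
\end{claim}

\begin{proof}
By \eqref{eq:non}, $\delta_1(\cH[Z])\ge\binom{|Z|-1}2-\binom b2+c$.

Suppose that $t\le2$. As $|Z|=3n/4+t/2$ is an integer, we have $c=t$ and $|Z|=b+1$. Thus
$\delta_1(\cH[Z])\ge t$, which settles $t=1$. For $t=2$ we need two edges in $Z$ that
share at most one vertex. If there are none, fix an edge $e\subseteq Z$ and distinct
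$z,z'\in Z\setminus e$. Each of $z,z'$ then forms an edge with at least two pairs in $e$.
Choosing different pairs for $z$ and $z'$ gives two edges with exactly one common vertex,
a contradiction.

If $t\ge3$, then $|Z|-1-b\ge t/2-1\ge t/6$. So $\delta_1(\cH[Z])\ge bt/6$ and
$e(Z)\ge b^2t/18>3t\cdot2\rho n^2$. By Claim~\ref{clm:size}(ii), no set of at most $3t$
vertices meets all edges of $\cH[Z]$. Hence $\cH[Z]$ has $t$ disjoint edges.
\end{proof}

\begin{claim}\label{clm:paths}
There are disjoint loose paths $P_1,\dots,P_k$, with $k\ge n/5+2$ and all ends in $X$,
such that the set $Z'$ of uncovered vertices satisfies $Z'\subseteq Z$ and $|Z'|=3k$.
\end{claim}

\begin{proof}
We first choose the following disjoint loose paths, all with ends in $Z$:
\begin{enumerate}[(1)]
\item if $t>0$, the paths of Claim~\ref{clm:Z};
\item if $t<0$, exactly $|t|$ paths $z_1xz_2$ with $x\in X$ and $z_1,z_2\in Z$;
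\item for each $y\in Y$, a path $z_1z_2yz_3z_4$ with $z_1,\dots,z_4\in Z$.
\end{enumerate}
We then extend each path at each of its ends $z$ by an edge $zz'x$ with new vertices
$z'\in Z$ and $x\in X$, so that $x$ becomes the end. All choices after (1) can be made
greedily. Indeed, at most $9(|t|+|Y|)\le144\rho^2n$ vertices are ever used, and they meet
fewer than $\rho n^2/2$ pairs, whereas Claim~\ref{clm:size} offers at least $\rho n^2/2$
pairs for each required edge. Finally, we take each unused vertex of $X$ as a path on its
own. Call the resulting paths $P_1,\dots,P_k$. They cover $X\cup Y$, so $Z'\subseteq Z$.

Let $\sigma(P)=|V(P)\cap Z|-3|V(P)\setminus Z|+3$. A path from (1) with $j$ edges has
$\sigma=2j$ once it is extended. An extended path from (2) has $\sigma=-2$. Extended
paths from (3) and single vertices of $X$ have $\sigma=0$. Whatever the sign of $t$, it
follows that
\[
2t=\sum_{i=1}^k\sigma(P_i)=|Z|-|Z'|-3(n-|Z|)+3k=2t-|Z'|+3k.
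\]
Thus $3k=|Z'|\ge b-149\rho^2n$, which also gives the bound on $k$.
\end{proof}

\subsection{Completing a Hamilton cycle}
\begin{proof}[Proof of Theorem~\ref{thm:E}]
Take the paths of Claim~\ref{clm:paths}. Let $x_i$ be the last vertex of $P_i$ and $x_i'$
the first vertex of $P_{i+1}$, where $P_{k+1}=P_1$. Label the vertices of $Z'$ as
$p_i,q_i,r_i$ for $1\le i\le k$, and call $i$ \emph{good} if $x_i\,p_iq_ir_i\,x_i'$ is a
loose path. Choose the labelling with the most good indices. If all indices are good,
then these paths and $P_1,\dots,P_k$ form a loose Hamilton cycle.

Suppose that $i$ is not good. For an ordered pair $(j,l)$ of distinct indices other than
$i$, consider the sequences
\[
x_i\;p_j\,q_l\,r_j\;x_i',\qquad x_j\;p_l\,q_i\,r_l\;x_j',\qquad x_l\;p_i\,q_j\,r_i\;x_l'.
\]
They are loose paths provided that six triples of type $XZZ$ are edges, and each of these
triples involves each of the indices $i,j,l$ once. Fix one of the six and let $(j,l)$
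vary. The resulting triples are distinct and all contain the same vertex of index $i$, so
at most $2\rho n^2$ of them are non-edges by Claim~\ref{clm:size}(iii). Since
$(k-1)(k-2)\ge n^2/25>12\rho n^2$, some pair $(j,l)$ makes all three sequences loose
paths. Relabelling their nine vertices of $Z'$ accordingly makes $i$, $j$ and $l$ good and
affects no other index. This contradicts the choice of the labelling.
\end{proof}

\section{Concluding remarks}
Each feature of \eqref{eq:deg} is needed in one place. The density $\frac7{16}$ is needed
in Lemma~\ref{lem:G}, where it is the density at which a bounded number of paths must
cover about half of a graph. The constant $c$ is needed in Claim~\ref{clm:Z}, and only
when $t\le2$. We have not tried to optimize the other constants.

The Exchange Lemma works because the links of a 3-graph are graphs. The links of
$(k-2)$-sets in a $k$-graph are also graphs, so it is natural to ask whether the same
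method shortens the proof in \cite{BMSSS}. We have not pursued this.

\end{document}
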